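\documentclass[twocolumn,prd,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\pr}{\partial}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{Branch-independent reconstruction of gravity from generalized
entropies: exact ghost-free Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reconstruction of $f(R)$ gravity from an entropy-area relation depends on
a choice of horizon branch, and the constant-curvature black holes of the
resulting theory still have an entropy linear in the area. We remove both
limitations. We construct a Weyl-covariant curvature scalar that equals
$4\pi/A$ on every event and cosmological horizon of the Kerr-(anti-)de Sitter
family with positive mass. For any increasing entropy it yields a closed-form
metric Lagrangian, free of mass and spin parameters, whose exact rotating
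solutions carry that Wald entropy on all these horizons. The theory is an
invertible local redefinition of Einstein gravity. It therefore propagates
only two gravitons in vacuum, even for the Barrow and Kaniadakis entropies,
whose $f(R)$ reconstructions on the de Sitter branch are unstable. On any
compact range of black holes the Lagrangian can be made smooth for all metrics
and equal to the Einstein one, or to the reconstructed $f(R)$, at weak Weyl
curvature. We then consider the entropy as a function of mass and spin, which
no such redefinition can change. At first order it determines a unique
parity-even function of the Weyl scalar in the Lagrangian, given by an explicit
inversion formula. Finally, we show that locality forbids extending a
non-affine entropy-area relation to arbitrarily distorted horizons.
\end{abstract}

\maketitle

\section{Introduction}

The Bekenstein-Hawking entropy $s=A/4$ \cite{Bek,Haw} is often replaced by a
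nonlinear function $S(s)$. The Tsallis-Cirto, Barrow, R\'enyi and Kaniadakis
entropies are the most common choices \cite{TC,Barrow,Renyi,Kan}. In a
covariant theory the horizon entropy is a Noether charge \cite{Wald,IW,JKM}, so
one may ask which Lagrangian produces a given $S(s)$.

This inverse problem has mostly been studied in $f(R)$ and scalar-tensor
gravity \cite{CM,DL,MC,Gohar}. Anand, Devdutt, Jusufi, Chatterjee and Saridakis
\cite{ADJCS} pointed out that it requires a relation between area and
curvature. On the de Sitter branch, where $A=48\pi/R$, they solved it by one
quadrature. They also found that a branch of fixed-mass black holes gives a
different Lagrangian with the opposite stability properties, and they left
rotating horizons open.

A second route uses non-polynomial quasi-topological gravity \cite{BCR,Coll}.
There the entropy of static black holes is fixed by an arbitrary generating
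function \cite{Bor}, so any $S(s)$ can be obtained on shell. This construction
is tied to spherical symmetry. Two representative densities were recently shown
to be non-smooth at Friedmann backgrounds and to have fourth-order equations on
generic Bianchi I metrics \cite{PM}. Prescriptions based on an area-dependent
Newton constant are compared in \cite{Ong}.

The obstacle in the $f(R)$ approach is that the Ricci scalar does not know the
size of a black hole. We show that the Weyl tensor supplies the missing
information. A single scalar $\K$, covariant under Weyl rescalings, equals
$4\pi/A$ on all event and cosmological horizons of Kerr-(anti-)de Sitter black
holes. Using $\K$ in place of $R/12$ gives an exact reconstruction which holds
on shell, for all masses and spins, with no choice of branch. Its only
viability condition in vacuum is $S'>0$.

Two ingredients are known. Invertible conformal transformations built from the
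Weyl tensor generate ghost-free metric theories with conformally Kerr
solutions; see Tahara, Takahashi, Minamitsuji and Motohashi \cite{Tahara} and
the work cited there. The Kerr parameters can be read from curvature invariants
\cite{FS,AL}. What we add is a \emph{Weyl-covariant} expression for the horizon
area, valid for any cosmological constant. This covariance is what makes the
transformation invertible for every increasing entropy.

The resulting theories have the vacuum dynamics of general relativity. Thus an
entropy-area relation alone does not constrain those dynamics. The relation
$S(M,J)$ does, and we solve the corresponding inverse problem at first order by
inverting the formula of Reall and Santos \cite{RS}. A perturbative action for
a particular modified entropy of static black holes was constructed in
\cite{Keh}.

Section~\ref{sec:frame} derives the area-curvature relation.
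Section~\ref{sec:exact} gives the exact Lagrangians and their properties.
Section~\ref{sec:beyond} treats $S(M,J)$ and distorted horizons, and
section~\ref{sec:concl} concludes. We set $G=c=\hbar=1$ and work in four
dimensions with signature $(-+++)$. A local scalar is a smooth covariant
function of the metric and finitely many of its derivatives.

\section{Reconstruction framework}
\label{sec:frame}

We first recast the $f(R)$ master relation as a change of conformal frame. We
then construct the scalar $\K$ and describe how horizon charges behave under
the change of frame.

\subsection{Master relation and the Einstein frame}

The Lagrangians of Ref.~\cite{ADJCS} on the de Sitter branch solve
\begin{equation}
f_R=\frac{S(s)}{s}\ ,\qquad s=\frac{12\pi}{R}\ .
\label{eq:old}
\end{equation}
Their constant-curvature solutions have $R=R_0$, where $R_0f_R(R_0)=2f(R_0)$.
For each such root, every Kerr-de Sitter horizon has Wald entropy
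$f_R(R_0)A/4$. This is linear in $A$, so the black holes of the theory do not
follow the prescribed function $S$.

Now $f_R$ is the conformal factor leading to the Einstein frame,
$\bar g=f_R\,g$, and the Wald entropy is one quarter of the area $\bar A$
measured by $\bar g$. Hence Eq.~\eqref{eq:old} says that
\begin{equation}
\bar g_{ab}=\frac{S(s)}{s}\,g_{ab}\ .
\label{eq:frame}
\end{equation}
We keep Eq.~\eqref{eq:frame} and look for a local scalar $s$ that equals $A/4$
on every branch.

We call $S$ \emph{admissible} if it maps $(0,\infty)$ smoothly onto itself with
$S'>0$. The four entropies named above are admissible. Any other entropy, such
as $s+\alpha\ln s$, agrees with an admissible one on each compact interval
where $S>0$ and $S'>0$.

\subsection{Weyl-covariant invariants}

A scalar has \emph{weight} $k$ if it is multiplied by $F^{-k}$ under $g\to Fg$,
for every positive function $F$. Let $\W$ be the map
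$U_{ab}\mapsto\frac12C_{ab}{}^{cd}U_{cd}$ on self-dual two-forms, and let
$t_k=\mathrm{tr}\,\W^k$. Where $t_2\neq0$, define
\begin{equation}
\Psi=\frac{2t_3}{t_2}\ ,\qquad
\Sigma=\frac{6t_3^2}{t_2^3}=\frac{3\Psi^2}{2t_2}\ .
\label{eq:Psi}
\end{equation}
These have weights one and zero. For Petrov type D the eigenvalues of $\W$ are
$(\Psi,-\Psi/2,-\Psi/2)$ and $\Sigma=1$.

Where $\Psi\notin(-\infty,0]$, take the principal root $z=\Psi^{-1/3}$ and set
\begin{equation}
y=\frac{\mathrm{Im}\,z}{\mathrm{Re}\,z}\ ,\quad
w=(\mathrm{Re}\,z)^{-3}\ ,\quad
X=\nabla_ay\nabla^ay\ .
\label{eq:ywX}
\end{equation}
Then $y$ has weight zero, while $w$ and $X$ have weight one.

We also need a weight-one substitute for the Ricci scalar. For this we use the
one-form familiar from the study of conformally Einstein metrics \cite{KNT,GN},
\begin{equation}
\omega_e=-4\,\mathrm{Re}\,
\frac{C^+_{\,e}{}^{abc}\,\nabla^dC^+_{dabc}}{C^+_{abcd}C^{+abcd}}\ ,
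\end{equation}
where $C^+$ is the self-dual Weyl tensor and the denominator equals $4t_2$.
Under $g\to e^{2\varphi}g$, the divergence $\nabla_dC^{+d}{}_{abc}$ changes by
$C^{+d}{}_{abc}\,\pr_d\varphi$. In four dimensions
$C^+_{eabc}C^{+dabc}=t_2\,\delta_e^d$. It follows that
$\omega\to\omega-d\varphi$. Under the same rescaling,
\begin{align*}
R&\to e^{-2\varphi}\big[R-6\Box\varphi-6(\nabla\varphi)^2\big]\ ,\\
\nabla\!\cdot\omega&\to e^{-2\varphi}\big[\nabla\!\cdot\omega-\Box\varphi
+2\,\omega\!\cdot\!\nabla\varphi-2(\nabla\varphi)^2\big]\ .
\end{align*}
All derivatives of $\varphi$ therefore cancel in
\begin{equation}
\lambda=\tfrac1{12}\big(R-6\nabla^a\omega_a-6\,\omega^a\omega_a\big)\ ,
\label{eq:lambda}
\end{equation}
and $\lambda$ has weight one. On an Einstein metric the Weyl tensor is
divergence free, so $\omega=0$ and $\lambda=R/12=\Lambda/3$.

Finally, we define
\begin{align}
B&=X+\lambda y^2+\frac{wy^2}{1+y^2}\ ,\label{eq:B}\\
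N&=w-\lambda-B\ ,\qquad D=N^2+4\lambda w\ ,\\
\K&=\lambda+\frac{\big(N+\sqrt D\,\big)^2}{4w}\ .
\label{eq:K}
\end{align}
Let $\mathcal O$ be the open set of curvature data on which these quantities
are defined, $D>0$ and $\K>0$. It is invariant under Weyl rescalings. On
$\mathcal O$ the scalar $\K$ is smooth and has weight one. It contains at most
four derivatives of the metric and no free parameter. Reversing the orientation
only sends $y\to-y$, so $\K$ is parity even.

\subsection{One area-curvature relation for all branches}

The Kerr-(anti-)de Sitter metric \cite{Carter}, with $\lambda=\Lambda/3$ and
$p=a\cos\theta$, is
\begin{align}
d\bar s^2={}&-\frac{\Delta_r}{\rho^2}
\Big(dt-\frac{a\sin^2\!\theta}{\Xi}d\phi\Big)^2
+\frac{\rho^2dr^2}{\Delta_r}+\frac{\rho^2d\theta^2}{\Delta_\theta}\notag\\
&+\frac{\Delta_\theta\sin^2\!\theta}{\rho^2}
\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2\ ,
\label{eq:kds}
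\end{align}
where
\begin{gather*}
\Delta_r=(r^2+a^2)(1-\lambda r^2)-2mr\ ,\quad \rho^2=r^2+p^2\ ,\\
\Delta_\theta=1+\lambda p^2\ ,\qquad \Xi=1+\lambda a^2\ .
\end{gather*}
We take $m>0$ and $\Xi>0$, and assume that there is an event horizon $r_+$,
possibly degenerate. By a \emph{horizon} we mean $r_+$ or, for $\Lambda>0$, the
cosmological horizon $r_c\ge r_+$. Its area is
$\bar A=4\pi(r_h^2+a^2)/\Xi$. The metric is of type D, with
$\Psi=2m/(r\mp ip)^3$ according to the orientation.

\medskip
\noindent\textbf{Result 1.} \emph{Every horizon of the metric \eqref{eq:kds}
lies in $\mathcal O$, and at each of its points}
\begin{equation}
\K=\frac{4\pi}{\bar A}\ .
\label{eq:area}
\end{equation}

We first check the branch of the cube root. One has
\begin{equation}
r\Delta_r'-\Delta_r=r^2-a^2-\lambda r^2(3r^2+a^2)\ ,
\end{equation}
and this is non-negative at $r_+$. For $\lambda\ge0$ it gives $|a|\le r_+$. For
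$\lambda<0$ and $a\ne0$ we use $-\lambda<1/a^2$ and put $u=a^2/r_+^2$. Then
$u<1+(3+u)/u$, so $u<3$. Thus $|p|<\sqrt3\,r$ for all $r\ge r_+$, and the
principal root is
\begin{equation}
z=\frac{r\mp ip}{(2m)^{1/3}}\ ,\qquad y^2=\frac{p^2}{r^2}\ ,\qquad
w=\frac{2m}{r^3}\ .
\label{eq:z}
\end{equation}

The gradients of $r$ and $p$ are orthogonal, with squared norms
$\Delta_r/\rho^2$ and $(a^2-p^2)\Delta_\theta/\rho^2$. Hence
\begin{align}
r^2\rho^2X&=(a^2-p^2)(1+\lambda p^2)+y^2\Delta_r\notag\\
&=a^2(1+y^2)-\lambda p^2\rho^2-2mry^2\ .
\end{align}
Dividing by $r^2\rho^2=r^4(1+y^2)$, we find that the angular dependence cancels
in Eq.~\eqref{eq:B}:
\begin{equation}
B=\frac{a^2}{r^4}\ .
\label{eq:Bval}
\end{equation}

Now put $v=r^2/(r^2+a^2)$. The horizon condition $\Delta_r=0$ reads
$r^{-2}=\lambda+wv$. Therefore, on a horizon,
\begin{align}
B&=\frac{1-v}{v}\,(\lambda+wv)\ ,\\
\frac{4\pi}{\bar A}&=\frac{v}{r^2}+\lambda(1-v)=\lambda+wv^2\ .
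\label{eq:Av}
\end{align}
The first equation gives $N=wv-\lambda/v$, and so $D=(wv+\lambda/v)^2$. By the
second, $wv+\lambda/v=4\pi/(v\bar A)$ is positive. Thus $D>0$ and
$N+\sqrt D=2wv$. Equation~\eqref{eq:K} becomes $\K=\lambda+wv^2=4\pi/\bar A$,
which proves Result 1.

\paragraph*{Static case.} For $a=0$ and $\Lambda\ge0$ one finds
$\K=R/12+2m/r^3$. The limit $m\to0$ gives the de Sitter map $A=48\pi/R$ of
Ref.~\cite{ADJCS}. At fixed $m$ the same formula is the exact form of their
massive branch. The two branches are restrictions of one relation.

\paragraph*{Kerr case.} For $\Lambda=0$ and $r\ge r_+$ one has
$N=(2mr-a^2)/r^4>0$, and
\begin{equation}
\K=\frac{(2mr-a^2)^2}{2mr^5}\ .
\label{eq:Kkerr}
\end{equation}
For $\Lambda>0$ the conditions $D>0$ and $\K>0$ are automatic. Hence the whole
region $r\ge r_+$ lies in $\mathcal O$ when $\Lambda\ge0$.

\subsection{Invertible maps and horizon charges}
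\label{sec:charges}

Let $\bar g=Fg$, where $F>0$ is a local scalar of $g$, and suppose that $F$ can
also be written as a local scalar of $\bar g$ which inverts the map. Given a
covariant Lagrangian four-form $\bar L$, define $L[g]=\bar L[\bar g]$. The two
theories then have corresponding solutions, with the same symplectic form and
the same Wald entropy. These facts are standard \cite{JKM,TMSK}, and we recall
the argument because it fixes the entropy below.

Write $\delta\bar L=\bar E\cdot\delta\bar g+d\bar\Theta$ and
$\delta\bar g=\mathcal D\,\delta g$, where $\mathcal D$ is a linear
differential operator. Integration by parts gives
\begin{equation}
E=\mathcal D^\dagger\bar E\ ,\qquad \Theta=\bar\Theta+\beta(\bar E,\delta g)\ ,
\end{equation}
with $\beta$ linear in $\bar E$ and its derivatives. The linearized inverse map
is a differential operator $\mathcal D'$ with $\mathcal D\mathcal D'=1$.
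Therefore $\bar E=\mathcal D'^\dagger E$, and the field equations are
equivalent. The form $\beta$ vanishes on solutions, and so does its variation
along linearized solutions. The symplectic currents thus agree.

By covariance $\mathcal D\mathcal L_\xi g=\mathcal L_\xi\bar g$, so the
on-shell Noether currents agree as well, and we may use the same charge
$Q[\xi]$ in both theories. The two metrics have the same Killing fields and
bifurcation surfaces. They also have the same surface gravity, which is an
eigenvalue of the linearization of $\xi$ at its zeros. The Wald entropy
$T^{-1}\oint Q[\xi]$ is therefore the same. For a degenerate horizon we define
it by continuity.

\section{Exact Lagrangians and physical properties}
\label{sec:exact}

We now insert $s=\pi/\K$ into the master relation. We first give the closed
form, then a version that is smooth for all metrics, and finally its physical
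properties.

\subsection{Exact Lagrangians}

For an admissible entropy, consider the metric action
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}
\left[FR+\frac{3(\nabla F)^2}{2F}-2\Lambda F^2\right]
\label{eq:action}
\end{equation}
with
\begin{equation}
F=\frac{S(s)}{s}\ ,\qquad s=\frac{\pi}{\K[g]}\ .
\label{eq:F}
\end{equation}

\noindent\textbf{Result 2.} \emph{On $\mathcal O$, the solutions of the theory
\eqref{eq:action}-\eqref{eq:F} are exactly the metrics}
\begin{equation}
g=\frac{S^{-1}(\bar s)}{\bar s}\,\bar g\ ,\qquad
\bar s=\frac{\pi}{\K[\bar g]}\ ,
\label{eq:sol}
\end{equation}
\emph{where $\bar R_{ab}=\Lambda\bar g_{ab}$. If $\bar g$ is any member of the
family \eqref{eq:kds}, each horizon of $g$ has}
\begin{equation}
S_{\rm Wald}=S(A/4)\ ,
\label{eq:main}
\end{equation}
\emph{where $A$ is its area in the metric $g$.}
\medskip

Indeed, up to a total derivative, the integrand of Eq.~\eqref{eq:action} is
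$\sqrt{-\bar g}\,(\bar R-2\Lambda)$ with $\bar g=Fg$. Since $\K$ has weight
one,
\begin{equation}
\bar s=Fs=S(s)\ .
\end{equation}
Hence $s=S^{-1}(\bar s)$, and Eq.~\eqref{eq:sol} is a local inverse of the map.
Section~\ref{sec:charges} now gives the solutions, together with
$S_{\rm Wald}=\bar A/4$. By Result 1, $\bar s$ takes the constant value
$\bar A/4$ on the horizon. The factor $F$ is then constant there, and
\begin{equation}
\frac A4=\frac{\bar A}{4F}=S^{-1}(\bar A/4)\ .
\end{equation}
This is Eq.~\eqref{eq:main}.

The condition $S'\ne0$ is necessary for this inversion. A variation
$\delta g=\varphi g$ gives $\delta s=\varphi s$ and
$\delta\bar g=S'(s)\,\varphi g$, so the linearized map degenerates where
$S'=0$.

Table~\ref{tab} lists the standard cases. For $\Lambda=0$ the rotating
solutions follow by inserting
\begin{equation}
\bar s=\frac{2\pi mr^5}{(2mr-a^2)^2}
\end{equation}
into its fourth column. For example, the Barrow black hole is the Kerr metric
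multiplied by $\bar s^{\,-\Delta/(2+\Delta)}$.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
Entropy & $S(s)$ & $F$ in the action & Factor multiplying $\bar g$ &
$f(R)$ on the de Sitter branch \cite{ADJCS}\\
\hline
Tsallis-Cirto & $\gamma s^\delta$ & $\gamma(\pi/\K)^{\delta-1}$ &
$\gamma^{-1/\delta}\bar s^{\,1/\delta-1}$ & stable only for $\delta<1$\\
Barrow & $s^{1+\Delta/2}$ & $(\pi/\K)^{\Delta/2}$ &
$\bar s^{\,-\Delta/(2+\Delta)}$ & unstable\\
R\'enyi & $\nu^{-1}\ln(1+\nu s)$ & $(\K/\pi\nu)\ln(1+\pi\nu/\K)$ &
$(e^{\nu\bar s}-1)/(\nu\bar s)$ & stable\\
Kaniadakis & $\kappa^{-1}\sinh\kappa s$ &
$(\K/\pi\kappa)\sinh(\pi\kappa/\K)$ &
$\mathrm{arsinh}(\kappa\bar s)/(\kappa\bar s)$ & unstable\\
\end{tabular}
\end{ruledtabular}
\caption{Exact reconstructions for positive parameters
$\gamma,\delta,\Delta,\nu,\kappa$. Each action \eqref{eq:action} has only the
two tensor modes in vacuum. The last column gives, for comparison, the
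Dolgov-Kawasaki stability of the corresponding $f(R)$ theory.}
\label{tab}
\end{table*}

\subsection{Smooth Lagrangians and the weak-curvature limit}

The closed form \eqref{eq:F} covers all masses at once, but it is undefined on
conformally flat metrics. For $\Lambda<0$ we have only shown that it is defined
near the horizon. For $\Lambda=0$ the metric \eqref{eq:sol} approaches Kerr at
infinity only if $S(s)/s\to1$. All three defects can be removed on an
arbitrarily large compact range of black holes.

\medskip
\noindent\textbf{Result 3.} \emph{Fix an admissible $S$, a constant $F_0>0$, a
value of $\Lambda$, and a compact set $\mathcal C$ of horizon parameters
$(m,a,r_h)$. There is a positive local scalar $F$, smooth for all Lorentzian
metrics, with the following properties. The map $g\mapsto Fg$ has a smooth
local inverse. One has $F=F_0$ wherever $|t_2|$ is below a fixed positive
threshold. Every horizon in $\mathcal C$ obeys Eq.~\eqref{eq:main} in the
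theory \eqref{eq:action}.}
\medskip

To construct $F$, let $\tau=|\Psi|$ and collect the weight-zero invariants
\begin{equation}
\iota=\big(\Sigma,\ \Psi/\tau,\ X/\tau,\ \lambda/\tau\big)\ .
\end{equation}
Then $\K=\tau\,n(\iota)$, where $n$ is smooth and positive on the open set of
values of $\iota$ that defines $\mathcal O$. By Result 1, the horizons in
$\mathcal C$ fill a compact subset of this open set, on which $\Sigma=1$.

Choose a smooth function $0\le\chi(\iota)\le1$ that equals one on this subset.
Let it be even under complex conjugation, with compact support inside the open
set and inside $|\Sigma-1|<1/2$. Choose also an admissible $\tilde S$ that
equals $S$ up to the largest value of $S^{-1}(\bar A/4)$ on $\mathcal C$, and
equals $F_0s$ beyond some $s_2$. We define
\begin{equation}
\frac1F=\chi(\iota)\,\frac{s}{\tilde S(s)}+\frac{1-\chi(\iota)}{F_0}\ ,
\qquad s=\frac{\pi}{\tau\,n(\iota)}\ .
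\label{eq:Fsmooth}
\end{equation}
Where $\iota$ is undefined or outside the support of $\chi$, we set $F=F_0$.

\paragraph*{Smoothness.} Let $n_{\max}$ be the maximum of $n$ on the support of
$\chi$, and put $\tau_0=\pi/(s_2n_{\max})$. If $\tau\le\tau_0$, then $s\ge s_2$
and $F=F_0$. Thus $F$ can differ from $F_0$ only on the set
\begin{equation}
Z=\{\iota\in\mathrm{supp}\,\chi\ ,\ \tau\ge\tau_0\}\ .
\end{equation}
On $Z$, Eq.~\eqref{eq:Psi} gives $|t_2|=3\tau^2/(2|\Sigma|)\ge\tau_0^2$. At a
limit point of $Z$ we therefore have $t_2\ne0$ and $\tau\ge\tau_0$, and the
phase of $\Psi$ stays away from $\pi$. The invariants $\iota$ are continuous at
such a point, so it belongs to $Z$. Hence $Z$ is closed and lies inside
$\mathcal O$, where Eq.~\eqref{eq:Fsmooth} is smooth. This shows that $F$ is
smooth everywhere and equals $F_0$ for $|t_2|<\tau_0^2$.

\paragraph*{Invertibility.} The map preserves $\iota$ and sends $\tau$ to
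\begin{equation}
\bar\tau=\frac\tau F
=\frac{\pi\chi}{n\,\tilde S\big(\pi/(n\tau)\big)}
+\frac{(1-\chi)\,\tau}{F_0}\ .
\end{equation}
At fixed $\iota$ this is a convex combination of two maps of $(0,\infty)$ onto
itself, both with positive derivative. It therefore has a smooth inverse
$\tau(\bar\tau,\iota)$, and $F=\tau/\bar\tau$ is a local scalar of $\bar g$.
This scalar equals $F_0$ for $\bar\tau\le\tau_0/F_0$ and outside the support of
$\chi$. It is smooth everywhere by the preceding argument.

\paragraph*{Entropy.} On a horizon in $\mathcal C$ we have $\chi=1$ and
$\tilde S(s)=\bar A/4$, so $s$ lies in the range where $\tilde S=S$. The
derivation of Result 2 applies unchanged, and Result 3 follows.

\medskip
The constant $F_0$ is still free. For $\Lambda\le0$ we take $F_0=1$. Each black
hole is then exactly Kerr or Kerr-anti-de Sitter outside a finite radius. For
$\Lambda>0$ we take $F_0=S(s_0)/s_0$, where $S(s_0)=3\pi/\Lambda$. The horizon
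of empty de Sitter space then has $A/4=s_0$ and entropy $S(s_0)$, so it obeys
Eq.~\eqref{eq:main} as well.

\paragraph*{Completion of the $f(R)$ Lagrangians.} Let $f$ solve
Eq.~\eqref{eq:old} and have a vacuum $R_0>0$, and put $c_0=f_R(R_0)$. Construct
$F$ as above for the entropy $S/c_0$, with $\Lambda=R_0/4$ and $F_0=1$, and
take
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-\bar g}\,f(\bar R)\ ,\qquad\bar g=Fg\ .
\label{eq:completion}
\end{equation}
The metrics \eqref{eq:kds} with $\bar R=R_0$ solve the barred equations and
have entropy $c_0\bar A/4$. Since $\bar A/4=S(A/4)/c_0$, all horizons in
$\mathcal C$ obey Eq.~\eqref{eq:main}. At weak Weyl curvature the Lagrangian is
exactly $f(R)$, so its Friedmann solutions, their small perturbations and the
scalaron mass are unchanged. Every de Sitter-branch model of Ref.~\cite{ADJCS}
with such a vacuum can thus be completed, without new degrees of freedom, so
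that its rotating black holes also carry the prescribed entropy.

\subsection{Degrees of freedom, second law and matter}

By section~\ref{sec:charges}, the vacuum theory \eqref{eq:action} has the phase
space of Einstein gravity, with a positive Newton constant. It propagates two
tensor modes on every background where it is defined, and it has neither an
Ostrogradsky ghost nor a scalaron. Linear perturbations of $g$ and $\bar g$ are
related by differential operators with stationary coefficients, so they have
the same mode frequencies. In particular, the instabilities in the last column
of Table~\ref{tab} belong to the $f(R)$ ansatz and are not forced by the
entropies.

The metrics $g$ and $\bar g$ share their event horizons, and the functional
\begin{equation}
\frac14\oint F\,dA=\frac{\bar A}{4}
\end{equation}
is defined on any horizon cut. It is non-decreasing whenever $\bar g$ satisfies
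the hypotheses of the area theorem \cite{area}. In the stationary states above
it reduces to $S(A/4)$. For $\Lambda=0$ and $F_0=1$ the conserved charges are
those of Kerr, and
\begin{equation}
dM=T\,dS(A/4)+\Omega\,dJ\ .
\end{equation}

Conformally invariant matter couples in the same way to both metrics, and the
equivalence persists. Massive test bodies coupled to $g$ distinguish the theory
from general relativity, since their orbits depend on $F$. If their
backreaction is included, the equivalence is lost, and we do not claim ghost
freedom in that case.

\section{Mass-entropy relation and distorted horizons}
\label{sec:beyond}

The exact construction leaves $S(M,J)$ unchanged, and it concerns a
finite-dimensional family of horizons. We now show that the first restriction
can be lifted at first order, while the second cannot be removed for general
distortions.

\subsection{Reconstruction from the entropy at fixed charges}

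Set $\Lambda=0$ and consider the effective Lagrangian
$(R+\epsilon\,\U)/16\pi$, where $\U$ is a real, parity-even function of $\Psi$
that vanishes at small $|\Psi|$. Write the entropy as $s+\epsilon\,\delta S$,
where $s$ now denotes the Kerr value at the given $M$ and $J$. We use the
result of Reall and Santos \cite{RS} that, for the perturbed stationary black
hole, $\delta S$ at fixed charges is minus the correction term of the Euclidean
action evaluated on Kerr. This gives
\begin{equation}
\delta S=\frac1{16\pi T}\int_{r>r_+}\U\,\rho^2\sin\theta\,dr\,d\theta\,d\phi\ .
\label{eq:RS}
\end{equation}

The integral can be inverted by using $z=\Psi^{-1/3}$ as the variable. Put
$\mu=(2M)^{1/3}$ and label the black hole by
\begin{equation}
\xi=r_+/\mu\ ,\qquad\eta=a/\mu\ .
\end{equation}
The horizon equation $r_+^2+a^2=2Mr_+$ gives
\begin{equation}
\mu^2=\frac{\xi^2+\eta^2}{\xi}\ ,\qquad
s=\frac{\pi(\xi^2+\eta^2)^2}{\xi}\ .
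\label{eq:mus}
\end{equation}
Thus the sector $\xi>|\eta|$ parametrizes the subextremal black holes smoothly.
Since $\xi\le\mu^2<2\xi$, large $M$ is equivalent to large $\xi$. We regard
$\U$ as a function of $z=\xi+i\eta$ on the same sector.

\medskip
\noindent\textbf{Result 4.} \emph{Equation~\eqref{eq:RS} is a bijection between
smooth functions $\U$ on the sector, even in $\eta$ and vanishing at large
$\xi$, and smooth functions $\delta S(M,J)$, even in $J$ and vanishing at large
$M$. Its inverse is}
\begin{equation}
\U=-\frac{1}{\pi(\xi^2+\eta^2)}\,\pr_\xi\pr_\eta
\left[\frac{\xi\eta\,(\xi^2-\eta^2)}{(\xi^2+\eta^2)^3}\,\delta S\right].
\label{eq:inv}
\end{equation}

By Eq.~\eqref{eq:z}, the exterior of the black hole covers the half-strip
$\mathrm{Re}\,z>\xi$, $|\mathrm{Im}\,z|\le|\eta|$, which lies inside the
sector. Changing variables in Eq.~\eqref{eq:RS}, we obtain
\begin{equation}
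\frac{4aT}{\mu^4}\,\delta S=P(\xi,\eta)\equiv
\int_\xi^\infty\! d\xi'\int_0^\eta\! d\eta'\,(\xi'^2+\eta'^2)\,\U\ .
\label{eq:P}
\end{equation}
The temperature is $T=(r_+^2-a^2)/[4\pi r_+(r_+^2+a^2)]$. With
Eq.~\eqref{eq:mus} this gives
\begin{equation}
\frac{4aT}{\mu^4}=\frac{\xi\eta\,(\xi^2-\eta^2)}{\pi(\xi^2+\eta^2)^3}\ .
\label{eq:pref}
\end{equation}
The function $P$ is smooth and odd in $\eta$, so $\delta S$ is smooth and even,
including at $a=0$. Applying $\pr_\xi\pr_\eta$ to Eq.~\eqref{eq:P} yields
Eq.~\eqref{eq:inv}, which proves uniqueness. Conversely, given $\delta S$,
multiply it by the factor \eqref{eq:pref}. The product vanishes at $\eta=0$ and
at large $\xi$. It is therefore recovered by integrating its mixed derivative,
and the function \eqref{eq:inv} satisfies Eq.~\eqref{eq:P}. This proves
Result 4.

For a generalized entropy $S=s+\epsilon\,\Phi(s)$ we insert $\delta S=\Phi(s)$,
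with $s$ from Eq.~\eqref{eq:mus}, and cut it off above any chosen mass. This
reproduces the entropy for all subextremal spins below that mass. The cutoff
does not affect Eq.~\eqref{eq:inv} at the points of the sector that represent
these black holes.

\paragraph*{Static limit.} At $\eta=0$, Eq.~\eqref{eq:inv} becomes
\begin{equation}
\U=-3\pi\,\frac{d}{ds}\!\left[\frac{\Phi(s)}{s}\right]_{s=\pi/\Psi}.
\end{equation}

\paragraph*{Power laws.} For $\Phi=s^q$, the bracket in Eq.~\eqref{eq:inv} is
homogeneous of degree $3q-2$ in $(\xi,\eta)$. Hence $\U$ equals $|\Psi|^{2-q}$
times a function of $\arg\Psi$, whose value on the positive axis is
$3(1-q)\pi^{q-1}$. The exponent rule $q\to2-q$, found in Ref.~\cite{ADJCS} for
de Sitter horizons, thus holds for rotating black holes with $\Psi$ in place of
$R$.

\paragraph*{Constant shift.} For $\Phi=4\pi$ one has
$P=\mathrm{Im}(z/\bar z^{3})$. Using
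$\pr_\xi\pr_\eta=i(\pr_z^2-\pr_{\bar z}^2)$ gives $\U=12\,\mathrm{Re}\,\Psi^2$.
This is the Gauss-Bonnet density of Kerr, whose contribution to the entropy is
known to be $4\pi\epsilon$.

\subsection{Distorted horizons}

The total area is not a local property of a horizon, a point stressed in
\cite{Ong} in connection with thermodynamic derivations of the field equations.
For Wald entropy this leads to the following obstruction.

\medskip
\noindent\textbf{Result 5.} \emph{A smooth function $S$ is affine near the area
in question if Eq.~\eqref{eq:main} holds in either of the following settings.}

\emph{(a) The Lagrangian is any local scalar, and the equation holds for all
small Killing-invariant conformal deformations of one metric with a bifurcate
horizon of compact section.}

\emph{(b) The theory is \eqref{eq:action} with $\Lambda=0$ and any $F$ giving
an invertible map. The equation holds for all non-rotating, non-degenerate
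vacuum horizons whose section is analytic and close to a given round sphere in
the $C^\infty$ topology.}
\medskip

Each metric in (a) solves the field equations with a conserved stationary
source. In (b) the equations hold near the horizon without sources, and the
distortion is tidal.

For (a), choose two non-zero smooth functions $b_1,b_2\ge0$ with disjoint
supports on the bifurcation surface. Extend them as constants along its normal
geodesics, so that they are Killing invariant, and multiply the metric by
$e^{2(\epsilon_1b_1+\epsilon_2b_2)}$. Both $S_{\rm Wald}$ and $A$ are integrals
of local densities. Each is therefore a function of $\epsilon_1$ plus a
function of $\epsilon_2$. Taking the mixed derivative of Eq.~\eqref{eq:main},
we find
\begin{equation}
0=S''(A/4)\,\frac{\pr A}{\pr\epsilon_1}\,\frac{\pr A}{\pr\epsilon_2}\ .
\label{eq:mixed}
\end{equation}
Both area derivatives are positive, so $S''=0$. Repeating the argument after
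small constant rescalings shows that $S''$ vanishes on an interval.

For (b), we use the following known facts \cite{Mon,KP,LP}. Every analytic
metric $h$ on $S^2$ is the section of a non-rotating, non-degenerate Killing
horizon of a local Ricci-flat metric $\bar g$. The Taylor coefficients of
$\bar g$ at a horizon point are universal local expressions in $h$.
Consequently $\bar A$ and $A=\oint F^{-1}d\bar A$ are integrals of local
scalars of $h$, continuous in some $C^k$ norm. Analytic metrics are dense, so
the identity $\bar A/4=S(A/4)$ extends to all smooth $h$ near the round metric.

Now multiply $h$ by $e^{2(\epsilon_1b_1+\epsilon_2b_2)}$. The same additivity
gives Eq.~\eqref{eq:mixed}. Moreover
$S'\,\pr A/\pr\epsilon_i=\pr\bar A/\pr\epsilon_i>0$, so the area derivatives do
not vanish and $S''=0$. Varying the radius of the round metric varies $A$ for
the same reason, which gives an interval and completes the proof.

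Hence no better choice of $\K$ could extend Result 2 to all tidally distorted
black holes. Their entropy is still $\bar A/4$, but it depends on their shape
as well as on $A$.

\section{Conclusions}
\label{sec:concl}

The branch dependence of the $f(R)$ reconstruction comes from using the Ricci
scalar alone to measure a horizon. The Weyl-covariant scalar \eqref{eq:K}
measures every event and cosmological horizon of the Kerr-(anti-)de Sitter
family. With it, each admissible entropy becomes the exact on-shell Wald
entropy of one closed-form Lagrangian, for all masses and spins. The theory is
ghost free in vacuum. On any compact range of black holes it can be made
globally smooth, with either Einstein gravity or the reconstructed $f(R)$ as
its exact weak-curvature form.

The mechanism is the same as in the $f(R)$ case, namely a difference between
the frame that measures the area and the frame that measures the entropy. It
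follows that every increasing entropy-area relation is compatible with the
vacuum dynamics of general relativity. The dynamical information lies in
$S(M,J)$, which at first order fixes the correction $\U(\Psi)$ uniquely through
Eq.~\eqref{eq:inv}. Result 5 shows that a non-affine $S(s)$ cannot hold for
arbitrarily distorted horizons in these theories, or in any local metric theory
with arbitrary stationary sources.

Several problems remain open. We have not constructed a Weyl-covariant area
invariant for charged horizons, nor a ghost-free coupling to backreacting
massive matter that differs from general relativity. The reconstruction from
$S(M,J)$ is only first order in the deformation, and extending it to finite
coupling would require control of the deformed rotating solutions.

\end{document}
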